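\documentclass[11pt]{amsart}
\usepackage{parskip}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\Db}{\overline{\mathbb D}}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\para}[1]{\vspace{2mm}\noindent{\bfseries #1:}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{abstract}
Erd\H{o}s, Herzog, and Piranian asked in 1958 how small the inradius of the lemniscate $\{|p(z)|<1\}$ can be when $p$ is monic of degree $n$ with zeros in the closed unit disc. We solve this problem exactly for all large $n$: the minimum equals
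\[
\frac12\Big(2\sin\frac{\pi}{2n+2}\Big)^{1+1/n},
\]
and it is attained only by $z^n-1$ and its rotations. We also solve the minimal area problem below level one. For every $n\ge2$, the same polynomials are the only minimizers of the area of $\{|p(z)|<t\}$ when $0<t\le 1-\exp(-cn/\log n)$, and this range is optimal apart from the value of $c$. In particular the minimal area at a fixed level $t<1$ has order $1/n$, as conjectured by Krishnapur, Lundberg, and Ramachandran. We answer another of their questions by showing that, for large $n$ and all $t\le1$, area minimizers have every zero on the unit circle. Finally, we find the asymptotically sharp constant in the inequality of Solynin and Williams between area and inradius.
\end{abstract}

\title{Exact minimizers for the inradius and area of polynomial lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

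Let $p$ be a monic polynomial of degree $n$ whose zeros lie in the closed unit disc. How small can the lemniscate $\Lambda_p=\{z\in\C:|p(z)|<1\}$ be? Erd\H{o}s \cite{Erdos} raised this question for the area in 1940. In 1958, Erd\H{o}s, Herzog, and Piranian \cite[Problem 3]{EHP} raised it for the inradius, the radius of the largest disc contained in $\Lambda_p$. They pointed to the polynomial
\[
E_n(z)=z^n-1,
\]
whose lemniscate, often called the Erd\H{o}s lemniscate, consists of $n$ petals of inradius about $\pi/(2n)$. This polynomial is the conjectured minimizer (see \cite{KLR}).

Pommerenke \cite{Pom} bounded the inradius below by $c/n^2$, and Krishnapur, Lundberg, and Ramachandran \cite{KLR} obtained $c/(n\sqrt{\log n})$. In 2026 the bound $(\log2)/n$ emerged from contributions of Price, Sothanaphan, and Bloom to the Erd\H{o}s problems forum; see the account in \cite{GQ}. Geng and Qiu \cite{GQ} then proved that the minimal inradius is $(\pi/2+o(1))/n$. Their theorem gives the leading term, and leaves open whether $E_n$ is a minimizer.

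For the area, the work of Pommerenke \cite{Pom} and Wagner \cite{Wagner} was followed by the lower bound $c/\log n$ in \cite{KLR} and by a matching upper bound of Pendyala \cite{Pen}. Much less was known about the sets $\{|p|<t\}$ with fixed $t<1$. It was shown in \cite{KLR} that their minimal area lies between $c/n^4$ and $C/n$, with the better lower bound $c/(n^2\log n)$ if the zeros are on the unit circle. (The product inequality in \cite[Section 2]{GQ} gives $c/n^2$.) The authors of \cite{KLR} conjectured that the true order is $1/n$, and asked for the exact configuration of zeros of the area minimizers.

Our main result identifies the extremal polynomials in both problems. By a \emph{rotation} of $E_n$ we mean a polynomial $z^n-e^{i\alpha}$ with $\alpha$ real.

\begin{theorem*}
Among monic polynomials of degree $n$ with zeros in the closed unit disc, the rotations of $z^n-1$ are the only minimizers of
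\begin{enumerate}
\item[(i)] the inradius of $\{|p|<1\}$, for all sufficiently large $n$;
\item[(ii)] the area of $\{|p|<t\}$, for all $n\ge2$ and $0<t\le1-\exp(-cn/\log n)$.
\end{enumerate}
Here $c>0$ is an absolute constant.
\end{theorem*}

The restriction on $t$ is necessary, because the area of the Erd\H{o}s lemniscate does not tend to zero. In fact $E_n$ stops being a minimizer when $\log\frac1{1-t}$ exceeds a constant times $n/\log n$. For the remaining levels up to and including $t=1$, we prove that minimizers of large degree have all their zeros on the unit circle, which was asked in \cite{KLR}.

Part (i) is a counterpart of Tao's theorem \cite{Tao} that $E_n$ maximizes the length of $\{|p|=1\}$ in high degree. That theorem builds on work of Fryntov and Nazarov \cite{FN}, and a proof for all degrees has been announced by Zhang \cite{Zhang}. Our methods are different. We have not computed the degree threshold in (i), and we do not settle the inradius problem in small degrees.

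A third problem involving $E_n$ has no constraint on the zeros. Confirming a conjecture of Cuenya and Levis, Solynin and Williams \cite{SW} proved that the area of a lemniscate is at most a constant, depending on the degree, times the square of its inradius. The constant was shown to have order $n^2$ in \cite{KLR}, and the Erd\H{o}s lemniscate was proposed as a likely extremal. We prove that it is asymptotically extremal.

\para{Notation} The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless a dependence is indicated. We write $a\asymp b$ if $ca\le b\le Ca$. The unit disc and circle are $\D$ and $\T$, the open disc with center $z$ and radius $r$ is $\D(z,r)$, and $m$ is planar Lebesgue measure.

\section{Results}

Let $\PP_n(K)$ be the set of monic polynomials of degree $n$ with all zeros in $K$, and let $\Lambda_p(t)=\{|p|<t\}$. Write $\rho(\Omega)$ for the inradius of $\Omega$, and set
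\[
\rho_n=\inf_{p\in\PP_n(\Db)}\rho(\Lambda_p),\qquad \kappa_n(K,t)=\inf_{p\in\PP_n(K)}m(\Lambda_p(t)).
\]

\begin{theorem}\label{thm:inradius}
For all sufficiently large $n$,
\[
\rho_n=R_n:=\frac12\Big(2\sin\frac{\pi}{2n+2}\Big)^{1+1/n},
\]
and the infimum is attained precisely by the rotations of $E_n$.
\end{theorem}

The proof shows that $E_n$ is far ahead of all competitors outside a tiny neighborhood of its rotations. Let $\|q\|$ denote the largest modulus of a coefficient of $q$.

\begin{theorem}\label{thm:rigid}
For each $0<\eps<1$ there are $c_\eps>0$ and $n_\eps$ with the following property. If $n\ge n_\eps$, $p\in\PP_n(\Db)$ and $\rho(\Lambda_p)\le(\pi-\eps)/n$, then $\|p-(z^n-e^{i\alpha})\|\le e^{-c_\eps n}$ for some real $\alpha$.
\end{theorem}

The number $\pi$ cannot be increased, as $(z^{n/2}-1)^2$ shows for even $n$.

We turn to the area. Changing variables by $w=E_n(z)$ gives, for $0<t\le1$,
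\begin{equation}\label{eq:An}
A_n(t):=m(\Lambda_{E_n}(t))=\frac1n\int_{|w|<t}|1+w|^{\frac2n-2}\,dm(w)
=\frac{\pi t^2}{n}\,{}_2F_1\big(1-\tfrac1n,1-\tfrac1n;2;t^2\big).
\end{equation}

\begin{theorem}\label{thm:area}
There are constants $0<c<C$ such that the following hold.
\begin{enumerate}
\item[(a)] If $n\ge2$ and $0<t\le1-\exp(-cn/\log n)$, then $\kappa_n(\Db,t)=A_n(t)$, and the infimum is attained precisely by the rotations of $E_n$.
\item[(b)] If $n$ is large and $1-\exp(-Cn/\log n)\le t\le1$, then $\kappa_n(\Db,t)<A_n(t)$.
\item[(c)] Uniformly for $n\ge3$ and $0<t\le1$,
\[
\kappa_n(\Db,t)\asymp\min\Big\{\frac1n\log\frac1{1-t^2},\ \frac1{\log n}\Big\}.
\]
\end{enumerate}
\end{theorem}

In particular $n\kappa_n(\Db,t)\to\pi\log\frac1{1-t^2}$ for each fixed $t<1$.

\begin{theorem}\label{thm:circle}
For all sufficiently large $n$ and every $0<t\le1$, each polynomial attaining $\kappa_n(\Db,t)$ has all its zeros on $\T$. Hence $\kappa_n(\Db,t)=\kappa_n(\T,t)$.
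\end{theorem}

Minimizers exist, since the area is a continuous function of the zeros. Our last result allows arbitrary zeros and leading coefficients.

\begin{theorem}\label{thm:SW}
As $n\to\infty$,
\[
\sup_{\deg p=n,\ t>0}\ \frac{m(\Lambda_p(t))}{\rho(\Lambda_p(t))^2}=\Big(\frac2\pi+o(1)\Big)n^2 .
\]
The Erd\H{o}s lemniscate attains this asymptotic value.
\end{theorem}

\section{Overview of main ideas in the proofs}

\subsection{The inradius}
Near a point of maximum modulus, a holomorphic function $f$ usually behaves like a monomial $z^\nu$. This is the principle behind the Wiman--Valiron method \cite{Hayman}. It produces a disc of radius about $\pi|z|/(2\nu)$ on which $\Re f<0$. Geng and Qiu \cite{GQ} used such an exponential model, after two rescalings, to obtain the constant $\pi/2$. They also showed that an inradius of order $1/n$ forces the zeros to be exponentially close to $\T$ and their low moments to be exponentially small.

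We use the model at finite degree and on a fixed range of circles, with $f$ the logarithm of the reflected polynomial. If the inradius is at most $(\pi-\eps)/n$, then $\nu$ exceeds $n/2$ by a fixed proportion. This makes the lower \emph{half} of the coefficients exponentially small, and reflection takes care of the other half. Theorem \ref{thm:rigid} follows.

It remains to study small perturbations of $E_n$. Almost all of them widen some petal to first order. For even $n$ there is one exception, $E_n+ibz^{n/2}$ with $b$ real, which bends the petals alternately left and right. Here the second variation decides the problem, and it is a positive multiple of $8-\pi$.

\subsection{The area}
Let $z_1(w),\dots,z_n(w)$ be the solutions of $p(z)=w$. Then
\begin{equation}\label{eq:trace}
m(\Lambda_p(t))=\int_{|w|<t}\sum_j|z_j'(w)|^2\,dm(w),\qquad
\sum_j\frac{z_j'(w)}{z_j(w)-b}=\frac1{w-p(b)},
\end{equation}
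where the second identity comes from differentiating $\prod_j(b-z_j(w))=p(b)-w$. For $b=0$ it says that the \emph{average} of the functions $z_j'/z_j$ depends on $p$ only through $p(0)$. For $E_n$ these functions are all equal. Expanding about the average, we gain a Dirichlet integral and lose a weighted $L^2$ norm. A Hardy-type inequality, valid however the lemniscate is branched over the $w$-disc, shows that the gain wins if the lemniscate stays near $\T$. We then show that every serious competitor does stay near $\T$.

At levels very close to $1$, a minimizer whose lemniscate reaches well inside $\D$ has almost constant modulus there. A tiny increase of $|p|$ then removes a comparatively large area. This is why pushing its zeros out to $\T$ is profitable, which gives Theorem \ref{thm:circle}.

\subsection{Area in terms of inradius}
At most points, a polynomial of degree $n$ looks like $A+Be^{\lambda\zeta}$ on the scale $1/n$, where $\lambda=p''/(np')$. An inradius of $\pi/(2n)$ forces $|\lambda|\ge1$ along most level curves of $p'$ that meet the lemniscate. These curves are therefore short, and together they enclose area at most about $\pi$. The lemniscate occupies at most about half of this region.

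\section{Preliminaries}

For $p(z)=\prod_j(z-a_j)\in\PP_n(\Db)$ we use, as in \cite{KLR}, the reflected polynomial
\[
P(z)=\prod_j(1-\bar a_jz)=z^n\,\overline{p(1/\bar z)}.
\]
It has no zeros in $\D$, and $B=p/P$ satisfies $|B|\le1$ in $\D$. Thus $\{|P|<t\}\cap\D\subseteq\Lambda_p(t)$. The branch of $\log P$ that vanishes at $0$ satisfies $|\log P(z)|\le n\log\frac1{1-|z|}$.

By the Schwarz--Pick lemma, every holomorphic $g:\D\to\Db$ satisfies
\begin{equation}\label{eq:SP}
|g(z)-g(0)|\le C_r(1-|g(0)|),\qquad 1-|g(0)|\le C_r(1-|g(z)|)\qquad(|z|\le r<1).
\end{equation}

\begin{lemma}\label{lem:B}
Suppose that $\big|\log(|P|/t)\big|\le M$ on $r\Db$, where $r<1$, and that $\Lambda_p(t)$ does not contain $r\Db$. Then $1-|p(0)|\le C_rM$, and $|B-p(0)|\le C_rM$ on $r\Db$.
\end{lemma}

\begin{proof}
At some point of $r\Db$ we have $|p|\ge t$, hence $|B|\ge e^{-M}$. Apply \eqref{eq:SP} to $B$, noting that $B(0)=p(0)$.
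\end{proof}

The proofs of Theorems \ref{thm:area} and \ref{thm:circle} use two results from the literature. The first is due to Nazarov, Polterovich, and Sodin; its use for lemniscates was introduced in \cite{KLR}.

\begin{theorem}[\cite{NPS}]\label{thm:NPS}
Let $h\not\equiv0$ be harmonic near $\Db$ with $h(0)=0$. Let $N$ be either the number of sign changes of $h$ on $\T$, or the doubling exponent $\log\big(\max_{\Db}|h|/\max_{\frac12\Db}|h|\big)$. Then $m(\{h<0\}\cap\D)\ge c/\log\max\{N,3\}$.
\end{theorem}

The second is Pendyala's bound \cite[Theorem 1.1]{Pen}, which is not needed for Theorem \ref{thm:area}(a):
\begin{equation}\label{eq:Pen}
\kappa_n(\T,1)\le C/\log n\qquad(n\ge3).
\end{equation}

\begin{lemma}\label{lem:NPS}
Let $Q$ be a polynomial of degree at most $n$, $n\ge2$, with no zeros in $\D(z_0,2R)$. If $|Q(z_0)|<t$, then $m(\{|Q|<t\}\cap\D(z_0,2R))\ge cR^2/\log n$.
\end{lemma}

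\begin{proof}
This is clear if $|Q|<t$ on $\D(z_0,R)$. Otherwise $|Q(z_1)|=t$ for some $z_1$ in that disc. Apply Theorem \ref{thm:NPS} to $\log(|Q|/t)$ on $\D(z_1,R/2)$. On the boundary circle, $|Q|^2-t^2$ is a trigonometric polynomial of degree at most $n$, so it has at most $2n$ sign changes.
\end{proof}

\section{Proofs of Theorems \ref{thm:inradius} and \ref{thm:rigid}}

\subsection{Small inradius forces rigidity}
Let $f\not\equiv0$ be holomorphic in $\D$ with $f(0)=0$, and put $M(r)=\max_{|z|=r}|f(z)|$. The function $h(x)=\log M(e^x)$ is convex. Let $h'$ be its right derivative and $\nu(r)=h'(\log r)$. Schwarz's lemma gives $h'\ge1$.

\begin{lemma}\label{lem:WV}
For each $0<\eps<1$ there is $\nu_\eps$ such that, for all such $f$ and all $0<r<1$, the set $\{\Re f<0\}\cap\D$ contains a disc of radius
\[
\frac{(\pi/2-\eps)\,r}{\max\{\nu(r),\nu_\eps\}}.
\]
\end{lemma}

\begin{proof}
Let $\delta>0$ be small in terms of $\eps$. Define $x_0=\log r$, $\nu_j=h'(x_j)$ and $x_{j+1}=x_j-20/\nu_j$. Since $h'\ge1$, there is a first index $k$ with $\nu_{k+1}\ge(1-\delta)\nu_k$. Put $\nu=\nu_k$ and $x=x_k-10/\nu$. For $j\le k$ we have $\nu_j\ge(1-\delta)^{j-k}\nu$, so $x_0-x\le20/(\delta\nu)$. On $[x_{k+1},x_k]$ the derivative $h'$ lies between $(1-\delta)\nu$ and $\nu$. Therefore
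\[
h(x+s)\le h(x)+\nu s+10\delta\qquad(|s|\le10/\nu).
\]
Choose $z_0$ with $|z_0|=e^x$ and $|f(z_0)|=M(e^x)$. The function
\[
g(\zeta)=e^{-\zeta}f(z_0e^{\zeta/\nu})/f(z_0)
\]
satisfies $g(0)=1$ and $|g|\le e^{10\delta}$ for $|\zeta|<10$. By \eqref{eq:SP}, $|g-1|\le C\delta$ for $|\zeta|\le5$.

Take $y\in[-\pi,\pi]$ such that $f(z_0)e^{iy}$ is negative. If $\delta$ is small enough, then $\Re f(z_0e^{\zeta/\nu})<0$ for $|\zeta-iy|<(\pi-\eps)/2$. The image of this disc under $\zeta\mapsto z_0e^{\zeta/\nu}$ contains a disc of radius
\[
e^x\big(1-e^{-(\pi-\eps)/(2\nu)}\big)\ge\frac{\pi-\eps}2\cdot r\cdot\frac{e^{-K/\nu}}{\nu},\qquad K=\frac{20}\delta+2.
\]
Now $1\le\nu\le N:=\max\{\nu(r),\nu_\eps\}$, and the function $s\mapsto e^{-K/s}/s$ first increases and then decreases. So $e^{-K/\nu}/\nu\ge\min\{e^{-K},e^{-K/N}/N\}$. For $\nu_\eps$ large, the minimum is its second entry and $e^{-K/N}(\pi-\eps)/2\ge\pi/2-\eps$.
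\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Constants in this proof depend on $\eps$. Since the inradius is small, $p\ne z^n$. Hence $f=\log P\not\equiv0$, and $\{\Re f<0\}\cap\D\subseteq\Lambda_p$. Fix $\eps'>0$, $r<1$ and $\gamma\in(\frac12,1)$ with $(\pi/2-\eps')r\ge\gamma(\pi-\eps)$. For large $n$, Lemma \ref{lem:WV} gives $\nu(s)\ge\gamma n$ for all $s\in[r,1)$. Integrating from $r$ to $1-\frac1n$, we obtain
\[
M:=M(r)\le M\big(1-\tfrac1n\big)\Big(\frac r{1-1/n}\Big)^{\gamma n}\le C(n\log n)\,r^{\gamma n}.
\]
Thus $P-1=O(M)$ on $r\Db$. By Lemma \ref{lem:B}, $1-|p(0)|=O(M)$, and $p-p(0)=BP-p(0)=O(M)$ on $r\Db$. For $1\le k\le n/2$, Cauchy's estimate bounds the coefficients of $z^k$ in both $p$ and $P$ by
\[
CMr^{-n/2}\le C(n\log n)\,r^{(\gamma-1/2)n}.
\]
The coefficient of $z^{n-k}$ in $p$ is the conjugate of the coefficient of $z^k$ in $P$. Hence all the intermediate coefficients of $p$ are exponentially small.
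\end{proof}

\subsection{The disc inscribed in a petal}
For the rest of this section $n$ is large, and
\[
\theta=\frac\pi{2n+2},\qquad r=(2\sin\theta)^{1/n},\qquad z_*=re^{i\theta},\qquad x_*=\Re z_*.
\]
Note that $r^n\sim\pi/n$. The petal of $\Lambda_{E_n}$ around the positive axis is bounded by the curve $(2\cos n\varphi)^{1/n}e^{i\varphi}$, $|\varphi|\le\pi/(2n)$. Its height is maximal when $\tan n\varphi=\cot\varphi$, that is, at the point $z_*$. The components of $\Lambda_{E_n}$ are congruent to this petal, so
\begin{equation}\label{eq:petal}
\rho(\Lambda_{E_n})\le\Im z_*=R_n<\frac\pi{2n}.
\end{equation}
Also $E_n(z_*)=-e^{-2i\theta}$.

Let $X$ be the Banach space of real $C^5$ functions of $\zeta=x+iy$ on $\{|\zeta|\le2\}$. For a polynomial $q$ of degree less than $n$, write $z=x_*+\zeta/n$ and define
\[
\Phi_q(\zeta)=\frac{|E_n(z)+q(z)|^2-1}{2r^n}=\Phi_0(\zeta)+H_q(\zeta)+\frac{|q(z)|^2}{2r^n},\qquad
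H_q(\zeta)=\frac{\Re\big(\overline{E_n(z)}\,q(z)\big)}{r^n}.
\]
Since $z^n/r^n\to e^\zeta$ locally uniformly, $\Phi_0\to\Phi_\infty:=-e^x\cos y$ in $X$ as $n\to\infty$. As functions of $\zeta$, the polynomials $E_n$ and $q$ have $C^5$ norms $O(1)$ and $O(n\|q\|)$. In particular $\|H_q\|_X\le Cn^2\|q\|$.

\begin{lemma}\label{lem:R}
On a ball in $X$ centered at $\Phi_\infty$, independent of $n$, there is a $C^3$ function $\RR$, with bounded derivatives up to order three, that has the following properties.
\begin{enumerate}
\item[(a)] Each $\Phi$ in the ball is nonpositive on some circle of radius $\RR(\Phi)$.
\item[(b)] $\RR$ is unchanged when $\Phi(\zeta)$ is replaced by $\Phi(\bar\zeta)$.
\item[(c)] $\RR(\Phi_0)=nR_n$, and $D\RR(\Phi_0)[H]=-\beta_n\big(H(inR_n)+H(-inR_n)\big)$ with $\beta_n\to\frac12$.
\item[(d)] $\RR(\Phi_\infty+s\Im e^{\zeta/2})=\frac\pi2+\frac{8-\pi}{32}s^2+O(|s|^3)$ as $s\to0$.
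\end{enumerate}
\end{lemma}

\begin{proof}
On the circle $|\zeta|=\pi/2$, the function $\Phi_\infty$ is negative except at $\pm i\pi/2$, where it has nondegenerate maxima equal to $0$. So for $(\Phi,\tau,R)$ near $(\Phi_\infty,0,\pi/2)$, the function $\varphi\mapsto\Phi(i\tau+Re^{i\varphi})$ has exactly one critical point in a fixed small interval about each of $\pm\pi/2$, and is negative outside these intervals. The critical values $G_\pm(\Phi,\tau,R)$ are the maxima over the intervals, and are $C^4$ functions of their arguments. At the base point, $\partial_RG_\pm=1$ and $\partial_\tau G_\pm=\pm1$. By the implicit function theorem, the equations $G_+=G_-=0$ have a unique nearby solution $(\tau(\Phi),\RR(\Phi))$, of class $C^4$. This gives (a), and uniqueness gives (b).

The petal has horizontal tangents at $z_*$ and $\bar z_*$, and $nR_n\to\pi/2$. Hence the solution for $\Phi_0$ is $(0,nR_n)$. Differentiating $G_\pm=0$ in the direction $H$ gives
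\[
H(\pm inR_n)+\partial_y\Phi_0(inR_n)\,(d\RR\pm d\tau)=0 .
\]
Adding these equations proves (c), since $\partial_y\Phi_0(inR_n)\to1$.

In (d), the zero set is given by $\cos y=b\sin(y/2)$, where $b=se^{-x/2}$. Its branches near $y=\pm\pi/2$ are
\[
y_\pm(x)=\pm\frac\pi2-\frac b{\sqrt2}\pm\frac{b^2}4+O(|b|^3).
\]
Both have slope $s/(2\sqrt2)+O(s^2)$ at $x=0$, and both have curvature $O(|s|)$. The points of tangency have abscissa $O(|s|)$, so the distance from $i\tau$ to each branch is $|y_\pm(0)-\tau|\,(1-s^2/16)+O(|s|^3)$. Adding the two distances, we find
\[
2\RR=\Big(\pi+\frac{s^2}2\Big)\Big(1-\frac{s^2}{16}\Big)+O(|s|^3).\qedhere
\]
\end{proof}

\subsection{Strict local minimality}

\begin{proposition}\label{prop:local}
Let $n$ be large and $p=E_n+q\in\PP_n(\Db)$, where $q(0)\ge0$ and $\|q\|\le n^{-10}$. Then $\rho(\Lambda_p)\ge R_n$, and the inequality is strict if $q\ne0$.
\end{proposition}

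\begin{proof}
Write $q=\sum_{k=0}^{n-1}b_kz^k$ and $\omega=e^{2\pi i/n}$, and let $q_j(z)=q(\omega^jz)$. Then $p(\omega^jz)=E_n+q_j$. By Lemma \ref{lem:R}(a) and the maximum principle,
\begin{equation}\label{eq:maxj}
n\rho(\Lambda_p)\ge\max_j\RR(\Phi_{q_j}).
\end{equation}
This settles the case $q=0$, so assume $q\ne0$. Split $q=q^\circ+\tilde q$, where $q^\circ=ibz^{n/2}$ with $b=\Im b_{n/2}$ if $n$ is even. If $n$ is odd, put $b=0$ and $q^\circ=0$.

{\bf Step-1}: We show that
\begin{equation}\label{eq:selfinv}
|b_k+\bar b_{n-k}|\le Cnb_0\qquad(1\le k\le n-1).
\end{equation}
Consider
\[
S=p+P=b_0(1+z^n)+\sum_{k=1}^{n-1}(b_k+\bar b_{n-k})z^k .
\]
By Rouch\'e's theorem the zeros of $p$ can be labelled so that $|a_j-\omega^j|\le4\|q\|$. They satisfy $1\ge|a_j|\ge|p(0)|=1-b_0$. Since $P(1/\bar a_j)=0$ and $|P'|\le Cn$ for $|z|\le1+\frac1n$, we get $|S(a_j)|=|P(a_j)|\le Cnb_0$. Hence
\[
|S(\omega^j)|\le Cnb_0+Cn^2\|q\|\,\|S\|\le Cnb_0+\tfrac12\|S\|.
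\]
Fourier inversion on the roots of unity gives $\|S\|\le Cnb_0+\frac12\|S\|$, which proves \eqref{eq:selfinv}.

{\bf Step-2}: We treat the degenerate direction. Let $n$ be even and $s=b/r^{n/2}$. Then
\[
\Phi_{q^\circ}=\Phi_0+s\,\Re\big(i\overline{E_n(z)}\,(z/r)^{n/2}\big)+\tfrac12s^2|z|^n.
\]
As $n\to\infty$, the coefficients of $s$ and $s^2$ converge in $X$ to $\Im e^{\zeta/2}$ and $0$. By Lemma \ref{lem:R}(b), the function $s\mapsto\RR(\Phi_{q^\circ})$ is even. Its third derivative is bounded near $0$ uniformly in $n$, and by (d) its second derivative at $0$ tends to $(8-\pi)/16>0.3$. Since $q^\circ_j=\pm q^\circ$ and $|b|\le|s|\le n^{-9}$, we conclude that
\begin{equation}\label{eq:second}
\RR(\Phi_{q_j^\circ})\ge nR_n+b^2/10\qquad\text{for all }j.
\end{equation}
This holds trivially for odd $n$.

{\bf Step-3}: We treat the other directions. Write $\tilde q=\sum\tilde b_kz^k$. We have $\Phi_{q_j}-\Phi_{q_j^\circ}=H_{\tilde q_j}+O(n^3\|q\|\,\|\tilde q\|)$ in $X$, and both $\Phi_{q_j}$ and $\Phi_{q_j^\circ}$ are within $Cn^2\|q\|$ of $\Phi_0$. Using Lemma \ref{lem:R}(c) and $E_n(z_*)=-e^{-2i\theta}$, we obtain
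\begin{equation}\label{eq:first}
\RR(\Phi_{q_j})=\RR(\Phi_{q_j^\circ})+\frac{2\beta_n}{r^n}\,Y_j+O(n^4\|q\|\,\|\tilde q\|),
\end{equation}
where
\[
Y_j=\Re\sum_{k=0}^{n-1}\tilde b_k\gamma_k\omega^{jk},\qquad\gamma_k=r^k\cos((k+2)\theta)\in[0,1].
\]
Let $Y=\max_jY_j$. The average of the $Y_j$ is $\gamma_0b_0\ge0$. Hence $b_0\le2Y$, and the average of the $|Y_j|$ is at most $2Y$. Taking discrete Fourier coefficients gives
\[
|b_k\gamma_k+\bar b_{n-k}\gamma_{n-k}|\le4Y\qquad(1\le k\le n-1,\ k\ne n/2).
\]
Together with \eqref{eq:selfinv}, this yields $|b_k|\,|\gamma_k-\gamma_{n-k}|\le CnY$. For $0\le k\le n-2$,
\[
\gamma_k-\gamma_{k+1}\ge r^n\big(\cos((k+2)\theta)-\cos((k+3)\theta)\big)\ge cn^{-3}.
\]
So $|b_k|\le Cn^4Y$ for $k\ne n/2$. For even $n$, \eqref{eq:selfinv} also gives $|\tilde b_{n/2}|=|\Re b_{n/2}|\le CnY$. Thus $Y\ge cn^{-4}\|\tilde q\|$.

The error term in \eqref{eq:first} is $O(n^{-6}\|\tilde q\|)$, and $2\beta_n/r^n\ge1$. Combining \eqref{eq:maxj}, \eqref{eq:second} and \eqref{eq:first},
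\[
n\rho(\Lambda_p)\ge nR_n+b^2/10+cn^{-4}\|\tilde q\|>nR_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inradius}]
By \eqref{eq:petal} and Proposition \ref{prop:local}, $\rho(\Lambda_{E_n})=R_n$. Suppose that $p\in\PP_n(\Db)$ and $\rho(\Lambda_p)\le R_n$. After a rotation, $p(0)\in[-1,0]$. Theorem \ref{thm:rigid} gives $p=E_n+q$ with $q(0)\ge0$ and $\|q\|\le e^{-cn}$. By Proposition \ref{prop:local}, $q=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:area}}

Throughout this section and the next, $\delta=10^{-3}$. The series in \eqref{eq:An} shows that $A_n(t)/t^2$ is increasing. The series and the integral give, respectively, the upper and lower bounds in
\begin{equation}\label{eq:Abounds}
(1-t)^{2/n}\,\frac\pi n\log\frac1{1-t^2}\le A_n(t)\le\frac\pi n\log\frac1{1-t^2}.
\end{equation}

\subsection{Lemniscates that stay near the circle}

\begin{proposition}\label{prop:annulus}
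Let $n\ge2$, $p\in\PP_n(\Db)$ and $t>0$. Suppose that $\Lambda=\Lambda_p(t)$ does not meet $(1-\delta)\Db$. Then $t<1$ and $m(\Lambda)\ge A_n(t)$, with equality only if $p$ is a rotation of $E_n$.
\end{proposition}

\begin{proof}
As observed in \cite{EHP}, $|p((1+s)e^{i\varphi})|\ge|p((1-s)e^{i\varphi})|$ for $0\le s\le1$. Also $|p|$ increases along rays outside $\D$. Hence $\Lambda\subseteq\{1-\delta<|z|<1+\delta\}$. Rotate so that $p(0)=-a$ with $a=e^{-\sigma}\le1$. Since $\prod_j|z_j(w)|=|a+w|$,
\begin{equation}\label{eq:gm}
1-\delta\le|a+w|^{1/n}\le1+\delta\qquad(|w|\le t).
\end{equation}
In particular $a-t\ge(1-\delta)^n$, so $t<1$. With $s=t/a$ and $L=\log\frac1{1-s^2}$, we have
\begin{equation}\label{eq:Lsigma}
L\le2\delta n,\qquad\sigma\le2\delta n,\qquad\int_{|w|<t}\frac{dm(w)}{|a+w|^2}=\pi L .
\end{equation}

{\bf Step-1}: We expand the area about the average branch. The function
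\[
u(z)=\log|z|-\tfrac1n\log|a+p(z)|
\]
is harmonic near $\overline\Lambda$, and $|u|\le3\delta$ on $\overline\Lambda$. Away from the critical values of $p$, put
\[
u_j(w)=u(z_j(w)),\qquad\beta(w)=\frac1{n(a+w)},\qquad k_j=\frac{z_j'}{z_j}-\beta .
\]
Then $\sum u_j=0$ and $|k_j|=|\nabla u_j|$, and $\sum k_j=0$ by \eqref{eq:trace}. Set
\[
\phi=\Big(\sum u_j^2\Big)^{1/2},\qquad K=\Big(\sum|k_j|^2\Big)^{1/2},\qquad
\mathcal D=\int_{|w|<t}K^2\,dm=\int_\Lambda|\nabla u|^2\,dm .
\]
We have $|z_j'|^2=|a+w|^{2/n}e^{2u_j}|\beta+k_j|^2$. Since $\sum e^{2u_j}\ge n$ and $|e^{2u_j}-1|\le3|u_j|$,
\begin{align*}
\sum e^{2u_j}|\beta+k_j|^2
&=|\beta|^2\sum e^{2u_j}+2\Re\Big(\bar\beta\sum(e^{2u_j}-1)k_j\Big)+\sum e^{2u_j}|k_j|^2\\
&\ge n|\beta|^2-6|\beta|\phi K+0.9K^2\\
&\ge n|\beta|^2+0.6K^2-30|\beta|^2\phi^2 .
\end{align*}
Multiply by $|a+w|^{2/n}$ and integrate. By \eqref{eq:trace} and \eqref{eq:gm},
\begin{equation}\label{eq:expand}
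m(\Lambda)\ge A+\frac{\mathcal D}2-\frac{31}{n^2}\int_{|w|<t}\frac{\phi^2}{|a+w|^2}\,dm,
\qquad A:=\frac1n\int_{|w|<t}|a+w|^{\frac2n-2}\,dm .
\end{equation}

{\bf Step-2}: We prove the Hardy-type inequality
\begin{equation}\label{eq:Hardy}
\int_{|w|<t}\frac{\phi^2}{|a+w|^2}\,dm\le2\pi L\sum_ju(a_j)^2+(nL+2L+L^2)\,\mathcal D .
\end{equation}
We use two elementary facts. If $v=\Re\sum\alpha_kw^k$ has Dirichlet integral $D=\pi\sum k|\alpha_k|^2$ on $\D$, then
\begin{equation}\label{eq:Dir}
\frac1{2\pi}\int_\T v^2\,|dw|\le v(0)^2+\frac D{2\pi},\qquad(v(w)-v(0))^2\le\frac D\pi\log\frac1{1-|w|^2}.
\end{equation}
These follow from Parseval's identity and the Cauchy--Schwarz inequality.

Let $h$ be harmonic in $\Lambda$ with boundary values $u^2$. Each component of $\Lambda$ is a Jordan domain. Mapping the component containing $a_j$ conformally onto $\D$, with $a_j$ sent to $0$, we get $h(a_j)\le u(a_j)^2+\mathcal D/(2\pi)$ from \eqref{eq:Dir}. The function $\sum_jh(z_j(w))$ is harmonic in $|w|<t$, because its singularities at the critical values are removable. It is continuous up to the boundary, where it equals $\phi^2$. Therefore the mean of $\phi^2$ over $|w|=t$ is
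\begin{equation}\label{eq:mean}
\sum_jh(a_j)\le\sum_ju(a_j)^2+\frac{n\mathcal D}{2\pi}.
\end{equation}
The function $\phi$ is continuous on the closed disc $|w|\le t$. Off a finite set it is locally the Euclidean norm of a vector of harmonic functions, and $|\nabla\phi|\le K$ almost everywhere. Hence $\phi$ is subharmonic, with Dirichlet integral at most $\mathcal D$. Let $\psi$ be the harmonic function in $|w|<t$ with the same boundary values. Then $0\le\phi\le\psi$, and the Dirichlet integral of $\psi$ is at most $\mathcal D$. Moreover $\psi(0)^2$ is at most the mean in \eqref{eq:mean}. By \eqref{eq:Dir},
\begin{align*}
\int_{|w|<t}\frac{(\psi-\psi(0))^2}{|a+w|^2}\,dm
&\le\mathcal D\int_0^1\frac{s^2}{1-s^2y}\log\frac1{1-y}\,dy\\
&=\mathcal D\sum_{k\ge1}\frac{s^{2k}}k\Big(1+\frac12+\dots+\frac1k\Big)\le\mathcal D\Big(L+\frac{L^2}2\Big).
\end{align*}
Now \eqref{eq:Hardy} follows from $\phi^2\le2\psi(0)^2+2(\psi-\psi(0))^2$.

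{\bf Step-3}: The numbers $u(a_j)$ are the deviations of the numbers $\log|a_j|\in[-2\delta,0]$ from their mean. So
\[
\sum_ju(a_j)^2\le\sum_j(\log|a_j|)^2\le2\delta\sigma .
\]
By \eqref{eq:gm} and \eqref{eq:Lsigma}, $A\ge0.98\,\pi L/n$ and $31(nL+2L+L^2)\le n^2/4$. Inserting \eqref{eq:Hardy} into \eqref{eq:expand} gives
\[
m(\Lambda)\ge A\Big(1-\frac\sigma{7n}\Big)+\frac{\mathcal D}4 .
\]
Finally $A=a^{2/n}A_n(t/a)\ge a^{2/n-2}A_n(t)\ge e^\sigma A_n(t)$. Since $\sigma/n\le2\delta$, we conclude that
\[
m(\Lambda)\ge e^{\sigma/2}A_n(t)+\mathcal D/4 .
\]
If $m(\Lambda)=A_n(t)$, then $\sigma=\mathcal D=0$. Thus $u$ is locally constant on $\Lambda$, and the rational function $(1+p)/z^n$ has constant modulus on an open set. It is therefore constant, and $p=E_n$.
\end{proof}

\subsection{Competitors stay near the circle}

\begin{lemma}\label{lem:localize}
There is $c_0>0$ with the following property. If $n\ge2$, $0<t\le1-\exp(-c_0n/\log n)$, $p\in\PP_n(\Db)$ and $m(\Lambda_p(t))\le A_n(t)$, then $\Lambda_p(t)$ does not meet $(1-\delta)\Db$.
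\end{lemma}

\begin{proof}
Put $\Lambda=\Lambda_p(t)$ and $d=\delta/2$. By \eqref{eq:Abounds}, $m(\Lambda)\le\pi c_0/\log n$. If $c_0$ is small, then by Lemma \ref{lem:NPS} it suffices to show that $p$ has no zero in $(1-d)\Db$. Suppose it has one. We reach a contradiction in each of three cases. The absolute constants $t_0$ and $n_0$ are fixed in the first case, and $c_0$ is chosen last.

{\bf Case 1}: $t\le t_0$ and $n\ge n_0$. Let $F(\tau)=m(\Lambda_p(\tau))$. The isoperimetric and Cauchy--Schwarz inequalities give the classical estimate
\[
4\pi F(\tau)\le\Big(\int_{|p|=\tau}ds\Big)^2\le\int_{|p|=\tau}|p'|\,ds\int_{|p|=\tau}\frac{ds}{|p'|}=2\pi n\tau F'(\tau)
\]
for all but finitely many $\tau$. So $F(\tau)\le(\tau/t)^{2/n}F(t)$ for $\tau\le t$, and
\begin{equation}\label{eq:logplus}
\int_\C\log^+\frac t{|p|}\,dm=\int_0^tF(\tau)\,\frac{d\tau}\tau\le\frac n2A_n(t)\le\pi t^2 .
\end{equation}
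Let $r=d/100$. Choose $w$ uniformly in $t\D$ and, independently, $b$ uniformly in $r\D$. Set
\[
I=-\E\log|p(b)-w|,\qquad T=\Big(\sum_j|z_j(w)-b|^{-2}\Big)^{1/2}.
\]
By \eqref{eq:trace}, $\sum|z_j'(w)|^2\ge|p(b)-w|^{-2}T^{-2}$. Jensen's inequality then gives
\begin{equation}\label{eq:Jensen}
\log\frac{m(\Lambda)}{\pi t^2}\ge2I-2\log\E T .
\end{equation}
The mean of $\log|p(b)-w|$ over $w$ is at most $\log|p(b)|+\log^+(t/|p(b)|)$. The mean of $\log|p|$ over $r\D$ is at most $\sum_j\log\max\{r,|a_j|\}\le-d$. By \eqref{eq:logplus}, for small $t_0$,
\[
I\ge d-t^2/r^2\ge d/2 .
\]
In the same way, the mean of $\log|p(b)-w|$ with $b$ uniform in $\D$ is at most $t^2$.

For any $z$, the mean of $\log|b-z|$ over $b\in\D$ is at least its mean over $b\in r\D$. The difference is at least a constant $c>0$ when $|z|\le1-r$. So if $k(w)$ counts the $z_j(w)$ in $(1-r)\Db$, then $c\,\E k\le I+t^2\le2I$. The mean of $|z-b|^{-1}$ over $b\in r\D$ is at most $2/r$, and hence
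\[
\E T\le\frac{\sqrt n}{1-2r}+\frac2r\,\E k\le\frac{\sqrt n}{1-2r}+CI .
\]
For $n\ge n_0$, \eqref{eq:Jensen} becomes
\[
\log\frac{n\,m(\Lambda)}{\pi t^2}\ge2I-5r-\frac{CI}{\sqrt n}\ge\frac d4 .
\]
But $nA_n(t)/(\pi t^2)\le1/(1-t^2)$. This is a contradiction if $t_0$ is small.

{\bf Case 2}: $t>t_0$. For small $c_0$, Lemma \ref{lem:NPS} applied to $P$ shows that $|P|\ge t$ on $(1-d/4)\Db$. Since $P(0)=1$, Harnack's inequality for $\log(|P|/t)$ gives $|p|\le|P|\le C$ on $(1-d/2)\Db$. By Schwarz's lemma, our zero is the center of a disc in $\Lambda_p(t_0)$ whose radius is an absolute constant. This contradicts $m(\Lambda)\le\pi c_0/\log n$ when $c_0$ is small.

{\bf Case 3}: $n<n_0$. Decreasing $c_0$ makes $t$ as small as we please. So it suffices to exclude, for fixed $n$, a sequence of examples with $t\to0$. We may assume that $p\to p_\infty$, where $p_\infty$ has a zero in $(1-d)\Db$. Let $\Delta$ denote the discriminant. Hadamard's inequality for the Vandermonde determinant gives $|\Delta(p_\infty)|<n^n$. By the inequality of arithmetic and geometric means, $\sum|z_j'(w)|^2\ge n|\Delta(p-w)|^{-2/n}$. Hence $\liminf m(\Lambda)/(\pi t^2)>1/n$, whereas $A_n(t)/(\pi t^2)\to1/n$.
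\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
Part (a) follows from Lemma \ref{lem:localize} and Proposition \ref{prop:annulus}.

For (b), let $C$ be the constant in \eqref{eq:Pen}, enlarged if necessary. At $t=1-\exp(-Cn/\log n)$, \eqref{eq:Abounds} gives $A_n(t)\ge(\pi-o(1))C/\log n>\kappa_n(\Db,1)$. Both $A_n$ and $\kappa_n$ increase with $t$, so (b) follows.

The upper bound in (c) follows from \eqref{eq:Abounds} and \eqref{eq:Pen}. For $t\le t_n:=1-\exp(-c_0n/\log n)$, the lower bound follows from (a) and \eqref{eq:Abounds}, since $(1-t)^{2/n}\ge c$. For $t>t_n$, we have $\kappa_n(\Db,t)\ge A_n(t_n)\ge c/\log n$.
\end{proof}

\section{Proof of Theorem \ref{thm:circle}}

Let $p$ be a minimizer at level $t\le1$ and let $\Lambda=\Lambda_p(t)$. By \eqref{eq:Pen}, $m(\Lambda)\le C/\log n$. Write $r_k=1-\delta/2^k$. By Theorem \ref{thm:area}(a) and Proposition \ref{prop:annulus}, either $p$ is a rotation of $E_n$, or
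\[
\log\frac1t\le2\exp(-c_0n/\log n)\quad\text{and}\quad\Lambda\cap r_0\Db\ne\emptyset .
\]
We may assume the latter.

{\bf Step-1}: We show that $h=\log(|P|/t)$ satisfies
\begin{equation}\label{eq:flat}
|h|\le M:=\exp(-n^c)\quad\text{on }r_2\Db
\end{equation}
for some $c>0$. (Pendyala \cite{Pen} used a related argument to prove normality of the minimizers in $\PP_n(\T)$ at level one.) If $h>0$ on $r_3\Db$, then \eqref{eq:flat} follows from Harnack's inequality, since $h(0)=\log(1/t)$. Otherwise $h(z_0)=0$ for some $z_0\in r_3\Db$, and we may assume $h\not\equiv0$. Apply Theorem \ref{thm:NPS} on $\D(z_0,\delta/16)$. As $m(\Lambda)\le C/\log n$, the doubling exponent of $h$ on this disc is at least $n^c$. Since $|h|\le Cn$ on $r_4\Db$, we get $|h|\le Cn\exp(-n^c)$ on $\D(z_0,\delta/32)$. Now apply the three circles theorem to the holomorphic function $\partial h/\partial z$ along chains of boundedly many discs. This gives $|\nabla h|\le\exp(-n^c)$ on $r_3\Db$, with a smaller $c$. Since $h(z_0)=0$, \eqref{eq:flat} follows after decreasing $c$ once more.

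Let $\sigma=-\log|p(0)|$. By Lemma \ref{lem:B}, $\sigma\le CM$, and $v=\log(|p|/t)=h+\log|B|$ is harmonic and $O(M)$ on $r_2\Db$. Thus $|\nabla v|\le CM$ on $r_1\Db$.

Suppose that $\sigma>0$. Let $\tilde p\in\PP_n(\T)$ have the zeros $a_j/|a_j|$, and let $\tilde\Lambda=\Lambda_{\tilde p}(t)$. We will show that $m(\tilde\Lambda)<m(\Lambda)$. Note that $1-|a_j|\le\sigma$ and $\sum(1-|a_j|)\ge\sigma/2$.

{\bf Step-2}: We estimate the area removed inside the disc. For each zero $a$,
\[
\big|z-a/|a|\big|^2-|z-a|^2\ge(1-|a|)(1+|a|-2|z|).
\]
Hence $|\tilde p|\ge|p|$ on $(1-\sigma)\Db$, and $\log|\tilde p/p|\ge c_1\sigma$ on $r_1\Db$ for an absolute constant $c_1>0$.

By the minimum principle, $\Lambda$ meets the middle circle of the annulus $r_0<|z|<r_1$. By Lemma \ref{lem:NPS}, it meets this annulus in area at least $c/\log n$. For $r_0<\varrho<r_1$, let $\ell(\varrho)$ be the length of $\Lambda\cap\varrho\T$. The circle $\varrho\T$ is not contained in $\Lambda$, since otherwise $\varrho\D$ would be too. So $v$ vanishes at the endpoints of every arc of $\Lambda\cap\varrho\T$. The gradient bound shows that $\{-c_1\sigma\le v<0\}\cap\varrho\T$ has length at least
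\[
\min\{\ell(\varrho),\,c\sigma/M\}\ge c\,\ell(\varrho)\,\sigma/M,
\]
where we used $\sigma\le CM$ and $\ell(\varrho)\le2\pi$. This set lies in $\Lambda\setminus\tilde\Lambda$. Integrating in $\varrho$,
\[
m\big(\tilde\Lambda\cap(1-\sigma)\Db\big)\le m\big(\Lambda\cap(1-\sigma)\Db\big)-\frac{c\sigma}{M\log n}.
\]

{\bf Step-3}: We estimate the area added elsewhere. The annulus $1-\sigma<|z|<1+\sigma$ has area $4\pi\sigma$. The identity
\[
|\varrho e^{i\varphi}-a|^2=(\varrho-|a|)^2+2\varrho|a|\big(1-\cos(\varphi-\arg a)\big)
\]
shows, factor by factor, that $|\tilde p((\varrho+\sigma)e^{i\varphi})|\ge|p(\varrho e^{i\varphi})|$ for $\varrho\ge1$. Therefore $m(\tilde\Lambda\setminus(1+\sigma)\D)\le(1+\sigma)\,m(\Lambda\setminus\D)$. Altogether,
\[
m(\tilde\Lambda)\le m(\Lambda)+C\sigma-\frac{c\sigma}{M\log n}<m(\Lambda)
\]
for large $n$. This contradicts minimality. Hence $\sigma=0$, and all the zeros lie on $\T$.\qed

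\section{Proof of Theorem \ref{thm:SW}}

In polar coordinates, $m(\Lambda_{E_n})=\frac12\int_{-\pi/2}^{\pi/2}(2\cos\varphi)^{2/n}d\varphi\to\pi/2$. With \eqref{eq:petal}, this gives the lower bound. For the upper bound we may rescale so that $t=1$ and $\Lambda=\Lambda_p$ has inradius $\pi/(2n)$. We must prove that $m(\Lambda)\le\pi/2+o(1)$.

\subsection{Level curves of the derivative}
Let $\xi_1,\dots,\xi_{n-1}$ be the zeros of $p'$, and put
\[
V=\frac1n\log|p'|,\qquad\lambda=\frac{p''}{np'}=\frac1n\sum_j\frac1{z-\xi_j},
\]
so that $|\nabla V|=|\lambda|$. By rearrangement, every measurable set $F$ satisfies
\begin{equation}\label{eq:rearr}
\int_F|\lambda|\,dm\le2\sqrt{\pi m(F)}.
\end{equation}
For all but finitely many $v$, the set $\{V=v\}$ is a finite union of smooth Jordan curves, which we call \emph{level curves}. Their union $\Omega$ has full measure. If a level curve $\Gamma$ encloses $n\mu(\Gamma)$ of the points $\xi_j$, then $\mu(\Gamma)>0$ and $\int_\Gamma|\lambda|\,ds=2\pi\mu(\Gamma)$. By the coarea formula, for each interval $J$,
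\begin{equation}\label{eq:coarea}
\int_{\{V\in J\}}|\lambda|^2\,dm\le2\pi|J|.
\end{equation}
Let $T_\alpha$ be the flow on $\Omega$ of the vector field $i/(n\lambda)$. It satisfies $p'(T_\alpha z)=e^{i\alpha}p'(z)$ and preserves each level curve. It is holomorphic in $z$, with $T_\alpha'(z)=\lambda(z)/\lambda(T_\alpha z)$.

Call $z$ \emph{regular} if $\sum_j|z-\xi_j|^{-2}\le n^{3/2}$. The irregular points have area $O(n^{-1/2}\log n)$. Indeed, the discs $\D(\xi_j,1/n)$ have total area at most $\pi/n$. Outside them, the terms with $|z-\xi_j|\ge1$ add up to at most $n$, and the sum of the other terms has integral at most $2\pi n\log n$. At a regular point, for $|\zeta|\le n^{1/8}$,
\begin{equation}\label{eq:model}
\frac{p'(z+\zeta/n)}{p'(z)}=\exp\big(\lambda(z)\zeta+O(|\zeta|^2n^{-1/2})\big),\qquad
\lambda(z+\zeta/n)=\lambda(z)+O(|\zeta|n^{-1/2}).
\end{equation}
If in addition $z\in\Lambda$ and $|\lambda(z)|\le1/\eps$, then
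\begin{equation}\label{eq:near}
1-|p(z)|\le C_\eps|p'(z)|/n,
\end{equation}
because $z$ is within distance $\pi/(2n)$ of $\partial\Lambda$.

\begin{lemma}\label{lem:model}
Fix $0<\eps<1/10$, and let $n$ be large in terms of $\eps$. Let $z\in\Omega$ be regular with $|\lambda(z)|\le1/\eps$.
\begin{enumerate}
\item[(a)] Suppose that $z\in\Lambda$ and $|p'(z)|\le n^{3/4}$. Then $|\lambda(z)|\ge1-\eps$, and $|T_\alpha'(z)|^2\ge1-\eps$ for $|\alpha|\le2\pi$. Moreover, for every interval $J\subseteq[-2\pi,2\pi]$ of length $2\pi$, the set $\{\alpha\in J:T_\alpha z\in\Lambda\}$ has measure at most $\pi+\eps$.
\item[(b)] Suppose that $|p'(z)|\le n^{-2}$, $\big||p(z)|-1\big|\le11|p'(z)|$ and $|\lambda(z)|\ge\eps^3$. Then $|\lambda(z)|\ge1-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose there are counterexamples with $n\to\infty$. Pass to a subsequence along which $\lambda(z)\to\lambda_0$.

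(a) Put $b=p'(z)/n$, so that $b\to0$. By \eqref{eq:model} and \eqref{eq:near}, along a further subsequence,
\[
\frac{|p(z+\zeta/n)|^2-1}{2|b|}\to h(\zeta)=\Re\Big(\beta\int_0^\zeta e^{\lambda_0s}ds\Big)-\gamma
\]
locally uniformly, where $|\beta|=1$ and $\gamma\ge0$. The set $\{h<0\}$ contains no disc of radius greater than $\pi/2$, and in particular no half-plane. Hence $\lambda_0\ne0$, and $h=\Re(\beta'e^{\lambda_0\zeta})+\gamma'$ with $\beta'\ne0$ and $\gamma'\ge0$. Where $\Re(\lambda_0\zeta)$ is large, $\{h<0\}$ contains discs of any radius less than $\pi/(2|\lambda_0|)$. So $|\lambda_0|\ge1$.

By \eqref{eq:model}, $T_\alpha z=z+(i\alpha/\lambda_0+o(1))/n$ and $T_\alpha'(z)\to1$, uniformly for $|\alpha|\le2\pi$. Finally, $h(i\alpha/\lambda_0)=\Re(\beta'e^{i\alpha})+\gamma'$ is nonpositive on at most half of each period. So all the assertions hold for large $n$, a contradiction.

(b) Put $\zeta_0=2\log n/\lambda(z)$ and $b=np'(z)$. Then $b\to0$ and $|p(z)|=1+o(|b|)$. Integrating \eqref{eq:model} gives
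\[
p\big(z+(\zeta_0+\zeta)/n\big)=p(z)+b\big(e^{\lambda_0\zeta}/\lambda_0+o(1)\big).
\]
So $(|p|^2-1)/(2|b|)$, evaluated at these points, converges along a subsequence to $\Re(\beta'e^{\lambda_0\zeta})$ with $\beta'\ne0$. As before, $|\lambda_0|\ge1$.
\end{proof}

\subsection{Completion of the proof}
Fix $0<\eps<1/10$ and let $n\to\infty$.

{\bf Step-1}: We discard a small part of $\Lambda$. Let $Z$ be the set of $z$ for which $\D(z,4)$ contains at least $\eps n$ of the $\xi_j$. Let $\Lambda_1$ consist of the regular points of $\Lambda\cap\Omega\cap Z$ at which $\frac12\le|\lambda|\le1/\eps$ and $|p'|\le n^{-2}$. We claim that $m(\Lambda\setminus\Lambda_1)\le C\eps+o(1)$.

The irregular points have area $o(1)$. By \eqref{eq:rearr}, $\{|\lambda|>1/\eps\}$ has area at most $4\pi\eps^2$. Since $\int_\Lambda|p'|^2dm=\pi n$, the part of $\Lambda$ where $|p'|>n^{3/4}$ has area $o(1)$. On what remains of $\Lambda\cap\Omega$, we have $|\lambda|\ge\frac12$ by Lemma \ref{lem:model}(a). By \eqref{eq:coarea}, the part of it where $n^{-2}\le|p'|\le n^{3/4}$ has area $O(n^{-1}\log n)$. Lastly, suppose that $z\notin Z$ and $|\lambda(z)|\ge\frac12$. The $\xi_j$ at distance at least $4$ contribute at most $\frac14$ to $|\lambda(z)|$, and those at distance between $8\eps$ and $4$ contribute at most $\frac18$. Hence
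\[
\frac1n\sum_{|z-\xi_j|<8\eps}\frac1{|z-\xi_j|}\ge\frac18 .
\]
The left side has integral at most $16\pi\eps$ over the plane, so such $z$ have area at most $128\pi\eps$. This proves the claim.

{\bf Step-2}: We show that most of $\Lambda_1$ lies on short level curves. Let $W$ consist of the irregular points, together with the points within distance $10$ of $Z$ at which $|\lambda|<\eps^3$. A point within distance $10$ of $Z$ has at least $\eps n$ of the $\xi_j$ within distance $15$, so such points have area at most $225\pi/\eps$. With \eqref{eq:rearr}, this gives $\int_W|\lambda|\,dm\le C\eps^2+o(1)$.

Call a level curve $\Gamma$ \emph{bad} if $\operatorname{length}(\Gamma\cap W)>\eps\int_\Gamma|\lambda|\,ds$. Since $|\lambda|\ge\frac12$ on $\Lambda_1$, the coarea formula bounds the area of the part of $\Lambda_1$ on bad curves by
\[
4\int dv\sum_{\text{bad }\Gamma\subseteq\{V=v\}}\int_\Gamma|\lambda|\,ds\le\frac4\eps\int_W|\lambda|\,dm\le C\eps+o(1).
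\]
Let $\Lambda_2$ be the rest of $\Lambda_1$. Take $z\in\Lambda_2$, its level curve $\Gamma$, and an arc of $\Gamma$ of length at most $10$ starting at $z$. At each point $y$ of the arc, $|p'(y)|=|p'(z)|\le n^{-2}$, and $\big||p(y)|-1\big|\le11|p'(y)|$ by \eqref{eq:near}. So Lemma \ref{lem:model}(b) gives $|\lambda(y)|\ge1-\eps$ unless $y\in W$. The length of the arc is therefore at most
\[
\Big(\eps+\frac1{1-\eps}\Big)\int_\Gamma|\lambda|\,ds\le2\pi(1+3\eps)\mu(\Gamma)<10 .
\]
It follows that the whole curve $\Gamma$ satisfies this length bound. By the isoperimetric inequality and $\mu(\Gamma)\le1$, it encloses area at most $\pi(1+3\eps)^2\mu(\Gamma)$.

Let $U$ be the union of the interiors of the level curves that meet $\Lambda_2$. These interiors are nested or disjoint, so each compact subset of $U$ is covered by finitely many disjoint ones. Hence $m(U)\le\pi(1+3\eps)^2$. Those curves that are not contained in $U$ have disjoint interiors, so there are fewer than $n$ of them.

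{\bf Step-3}: For $y\in\Omega$, let $J(y)=\{\alpha\in[0,2\pi]:T_\alpha y\in\Lambda_2\}$. This set is empty for almost every $y\notin U$. If $\alpha_0\in J(y)$, then Lemma \ref{lem:model}(a) at $z=T_{\alpha_0}y$ shows that $|J(y)|\le\pi+\eps$. By Fubini's theorem and the bound on $T_\alpha'$,
\[
(\pi+\eps)\,m(U)\ge\int_\Omega|J(y)|\,dm(y)=\int_0^{2\pi}m(T_{-\alpha}\Lambda_2)\,d\alpha\ge2\pi(1-\eps)\,m(\Lambda_2).
\]
Thus $m(\Lambda)\le\pi/2+C\eps+o(1)$. Letting $\eps\to0$ completes the proof.\qed

\end{document}
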